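\documentclass[pra,twocolumn,showpacs,letterpaper]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,bm}

\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\F}{{\cal F}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Casimir interaction between eccentric cylinders of real materials\\
to all orders in the eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Casimir force makes the concentric position of two nested cylinders unstable. We determine how
this instability develops up to contact, at any temperature, for nonmagnetic dielectrics and metals
with arbitrary dispersion and radial stratification. Although these materials mix the two
polarizations, we prove that the force is a convergent odd power series in the eccentricity whose
coefficients are all positive. We give the coefficients and a bound on the remainder, and show that
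the force never exceeds its value for perfect conductors. For bodies of arbitrary shape we prove
that the bi-Laplacian of the free energy is nonpositive, which adds a higher-order constraint to
Earnshaw's theorem for Casimir forces.
\end{abstract}

\pacs{03.70.+k, 12.20.-m, 42.50.Lc}

\maketitle

Mechanical components separated by less than a micrometer are pulled together by the Casimir force
\cite{Casimir}, and stay apart only as long as an elastic suspension can compete with it. The
outcome is decided by how the force grows with the displacement, which depends on geometry, optical
properties, and temperature. Since Casimir forces are not additive, this growth usually has to be
computed case by case. Statements valid for whole classes of materials are scarce.

Nested parallel cylinders are a natural place to look for such statements. Dalvit, Lombardo,
Mazzitelli, and Onofrio proposed this geometry for force measurements \cite{Dalvit2004}, and
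expressed the zero-temperature energy of perfect conductors as an infinite determinant
\cite{Dalvit2006,Mazzitelli2006}. They extracted the term quadratic in the eccentricity $\epsilon$,
while larger displacements were treated numerically \cite{Dalvit2006,Lombardo2008}. Later
analytical work on cylinders has dealt with the vicinity of contact \cite{Teo2011,Fosco2026}.
Scattering theory has extended the determinant formula to real materials
\cite{Kenneth2008,Rahi2009,Teo2012}, for which each reflection mixes TM and TE waves
\cite{Noruzifar2011}. Among the general inequalities, those for mirror images
\cite{Kenneth2006,Bachas2007} do not cover nested bodies. The closest result is the Earnshaw theorem
of Rahi, Kardar, and Emig \cite{Rahi2010}: the free energy of nonmagnetic bodies in vacuum satisfies
$\nabla^2\F\le0$ under rigid displacements. For nested circular cylinders it implies that the force
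$f=-\partial\F/\partial\epsilon$ points outward and that $\epsilon f$ does not decrease. It does
not determine whether $f$ itself increases.

Here we prove three results, valid at any temperature and with no restriction on the radii or on the
strength of the scattering. First, for radially stratified cylinders the Taylor series of $\F$ in
$\epsilon^2$ converges up to contact and all its coefficients are negative. Thus the force and all
its derivatives are positive for $\epsilon>0$, and every truncation of its series is a lower bound.
Second, the force increases with the susceptibility of either cylinder, so that the
perfect-conductor force is an upper bound. Finally, for cylinders of arbitrary cross section, and
for compact bodies in three dimensions, $\nabla^2\nabla^2\F\le0$.

It is instructive to look first at the proximity-force approximation (PFA). For perfect conductors
of length $L$ and nearly equal radii $a<b$, at zero temperature, integration of the parallel-plate
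energy around the gap gives
\begin{equation}
\F_{\rm PFA}=-\frac{\pi^3\hbar cLa}{360(b-a)^3}\,\frac{1+e^2/2}{(1-e^2)^{5/2}},
\quad e=\frac{\epsilon}{b-a}.
\nonumber
\end{equation}
All Taylor coefficients of this expression have the same sign. For perfect conductors the exact
energy shares this property, as can be seen from the positivity of the matrix elements in
Ref.~\cite{Dalvit2006}. Positivity of this kind was used in Ref.~\cite{TeoSphere} to fix the sign
of the force between an ideal sphere and cylinder. For real materials the amplitudes that convert
one polarization into the other take both signs, and the main task is to control them.

We place the inner body within a distance $a$ of its axis and the outer body beyond a distance $b$
from its own, with vacuum in between and $0\le\epsilon<b-a$. At imaginary frequency $ic\kappa$ each
body has permeability one and susceptibility $\chi=\diag(\chi_r,\chi_\theta,\chi_z)$ in its own
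cylindrical frame. The entries are arbitrary nonnegative functions of $r$ and $\kappa$. We first
take them piecewise continuous in $r$, bounded, and supported in finite annuli. Solid rods, thick
tubes, conducting sheets, perfect conductors, and the static limit $\kappa\to0$ are obtained as
limits of the scattering matrices. The inequalities on which we rely are uniform in $\chi$ and
persist in these limits.

For fields proportional to $e^{ikz}$, let $q=\sqrt{\kappa^2+k^2}$. The free Green operator is
$G=(\kappa^2-\nabla\nabla)g\ge0$, where $g=(q^2-\nabla_\perp^2)^{-1}$ and
$\nabla=\nabla_\perp+ik\hat{\bf z}$. The operator $\T_j=(\chi_j^{-1}+G)^{-1}$ of body $j$, defined
on the support of $\chi_j$, is nonnegative and increases with $\chi_j$. The interaction free
energy is \cite{Kenneth2008,Rahi2009}
\begin{align}
\F&=-k_BTL\,{\sum_{l\ge0}}'\int\frac{dk}{2\pi}\,\Phi(\kappa_l,k),\nonumber\\
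\Phi&=-\log\det(1-AA^\dagger),\qquad A=\T_1^{1/2}G\,\T_2^{1/2}.
\label{free}
\end{align}
Here $\kappa_l=2\pi lk_BT/\hbar c$, and the prime halves the term $l=0$. At $T=0$, $k_BT\sum'$
becomes $(\hbar c/2\pi)\int_0^\infty d\kappa$. For separated bodies $A$ is of trace class and
$\|A\|<1$ \cite{Kenneth2006,Kenneth2008}.

Since relative signs will matter, we derive the partial-wave form of Eq.~(\ref{free}). TM and TE
waves are generated from solutions of $\nabla_\perp^2\psi=q^2\psi$ by
\begin{equation}
{\bf N}=q\hat{\bf z}-\frac{ik}{q}\nabla_\perp,\qquad
{\bf M}=\frac{\kappa}{q}\,\hat{\bf z}\times\nabla_\perp .
\nonumber
\end{equation}
On such solutions ${\bf N}$, ${\bf M}$, and $\nabla$ are mutually orthogonal and each has square
$\kappa^2$. Hence $\kappa^2-\nabla\nabla={\bf N}{\bf N}^T+{\bf M}{\bf M}^T$. Transferring the
second factors to the source point reverses $\nabla_\perp$, which turns ${\bf N}$ into its complex
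conjugate and ${\bf M}$ into $-{\bf M}$. In angular channel $n$ the kernel of $g$ is
$I_n(qr_<)K_n(qr_>)$, with measure $r\,dr$. In the frame
$(-i\hat{\bf r},\hat{\bm\theta},\hat{\bf z})\,e^{in\theta}$ the kernel of $G$ is therefore
$P(r)Q^T(r')$ for $r<r'$ and $Q(r)P^T(r')$ for $r>r'$, where
\begin{equation}
P=\begin{pmatrix}kI'&\frac{\kappa n}{x}I\\[2pt] \frac{kn}{x}I&\kappa I'\\[2pt] qI&0\end{pmatrix},
\quad
Q=\begin{pmatrix}kK'&-\frac{\kappa n}{x}K\\[2pt] \frac{kn}{x}K&-\kappa K'\\[2pt] qK&0\end{pmatrix}.
\label{PQ}
\end{equation}
We abbreviate $x=qr$, $I=I_n(x)$, and $K=K_n(x)$; primes on Bessel functions denote $d/dx$. The
columns $1$ and $2$ correspond to TM and TE. In addition, $-\partial_r^2$ acting on the kink of $g$
produces a contact term $\delta(r-r')/r$ in the $rr$ component.

Each body is described by real, symmetric, positive semidefinite $2\times2$ matrices,
$t_n=\langle P,\T_1P\rangle$ for the inner one and $s_n=\langle Q,\T_2Q\rangle$ for the outer one.
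We measure angles from the direction of the displacement. By the addition theorem, the wave
$I_me^{im\theta}$ about the outer axis equals $\sum_nI_{m-n}(q\epsilon)I_ne^{in\theta}$ about the
inner axis. Since ${\bf N}$ and ${\bf M}$ commute with translations, we may use in
Eq.~(\ref{free})
\begin{equation}
A=t^{1/2}Us^{1/2},\qquad U=e^{q\epsilon C}.
\label{A}
\end{equation}
Here $t$ and $s$ are block diagonal and $C_{nm}=(\delta_{n,m+1}+\delta_{n,m-1})/2$, so that
$U_{nm}=I_{n-m}(q\epsilon)$ for each polarization.

To obtain information on $t_n$ and $s_n$ for an arbitrary profile, we build each body layer by
layer. This is the invariant imbedding method \cite{Johnson1988}, which has been applied to Casimir
problems in Refs.~\cite{Forrow2012,Romaniega2021}. Dropping the index $n$, we write the solution of
$E=Pu_0-G\chi E$ in the inner body as $E=Pu-Qv-(\chi_rE_r,0,0)^T$, with
\begin{equation}
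u=u_0-\int_r^aQ^T\chi E\,r'dr',\qquad v=\int_0^rP^T\chi E\,r'dr' .
\nonumber
\end{equation}
It follows that $\chi E=\tilde\chi(Pu-Qv)$, where
$\tilde\chi=\diag[\chi_r/(1+\chi_r),\chi_\theta,\chi_z]$. Moreover $v=t(r)u$, where $t(r)$ is the
matrix of the material lying inside radius $r$. Differentiating this relation gives
\begin{align}
\frac{dt}{dr}&=r\,(P-Qt)^T\tilde\chi\,(P-Qt),\nonumber\\
-\frac{ds}{dr}&=r\,(Q-Ps)^T\tilde\chi\,(Q-Ps).
\label{riccati}
\end{align}
The second equation follows by interchanging $P$ and $Q$, with $s(r)$ the matrix of the material
outside radius $r$. Both solutions start from zero. The first is integrated outward to $a$, and the
second inward to $b$.

A perfect conductor of radius $r$ corresponds to
\begin{equation}
\hat t(r)=\diag\left(\frac{I}{K},-\frac{I'}{K'}\right),\qquad \hat s(r)=\hat t(r)^{-1},
\nonumber
\end{equation}
for which the tangential components of $P-Q\hat t$ and $Q-P\hat s$ vanish. We claim that, in the
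sense of quadratic forms,
\begin{equation}
0\le t(r)\le\hat t(r),\qquad 0\le s(r)\le\hat s(r).
\label{bounds}
\end{equation}
Initially $\hat t-t$ is positive definite. Suppose that at some radius it first acquires a null
vector, which we write as $y=(xK\eta_1,-xK'\eta_2)^T$. By the Wronskian $I'K-IK'=1/x$, the vector
$(P-Qt)y=(P-Q\hat t)y$ has only the radial component $h=k\eta_1+\kappa n\eta_2/x$. Using also
Bessel's equation, we find
\begin{align}
y^T\frac{d\hat t}{dr}\,y&=rq^2\left[\eta_1^2+\left(1+\frac{n^2}{x^2}\right)\eta_2^2\right],
\nonumber\\
y^T\frac{dt}{dr}\,y&=r\tilde\chi_rh^2 .
\label{touch}
\end{align}
The first expression is positive and, by the Schwarz inequality, at least $rh^2$. Since
$\tilde\chi_r<1$, it exceeds the second. Then $y^T(\hat t-t)y$ would reach its first zero with
positive slope, which is impossible. The proof for $s$ is the same, with
$y=-(xI\eta_1,xI'\eta_2)^T$ and $r$ decreasing.

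These bounds fix the signs of the mixing amplitudes $\tau=t_{12}$ and $\sigma=s_{12}$. The
off-diagonal elements of Eq.~(\ref{riccati}) read
\begin{align}
\frac{d\tau}{dr}=\frac{nk\kappa}{q}\Big[&\tilde\chi_r(I'-K't_{11})(I+Kt_{22})\nonumber\\
&+\chi_\theta(I-Kt_{11})(I'+K't_{22})\Big]+\mu_1\tau,\nonumber\\
-\frac{d\sigma}{dr}=\frac{nk\kappa}{q}\Big[&\tilde\chi_r(I's_{11}-K')(K+Is_{22})\nonumber\\
&+\chi_\theta(K-Is_{11})(-K'-I's_{22})\Big]+\mu_2\sigma .
\nonumber
\end{align}
All remaining terms contain a factor $\tau$ or $\sigma$, and have been collected using bounded
functions $\mu_{1,2}(r)$. As $I,I',K>0$ and $K'<0$, Eq.~(\ref{bounds}) makes every parenthesis
nonnegative. An integrating factor then shows that
\begin{equation}
\tau_n\ge0\quad\hbox{and}\quad\sigma_n\ge0\qquad\hbox{for }nk\ge0 .
\label{sign}
\end{equation}
It is essential that the sign is the same for the inner and the outer body. Equation~(\ref{PQ})
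also shows that reversing either $n$ or $k$ reverses $\tau$ and $\sigma$ and leaves the diagonal
elements unchanged. In particular $\Phi$ is even in $k$, and we may take $k\ge0$.

The negative amplitudes with $n<0$ can be removed by using the reflection in the plane that contains
both axes. Consider the two families of vectors
\begin{equation}
|n,1\rangle\pm|{-n},1\rangle,\qquad |n,2\rangle\mp|{-n},2\rangle,\qquad n\ge0,
\label{basis}
\end{equation}
normalized, and with the vanishing ones omitted. Each family is invariant under $t$, $s$, and $C$.
Within it, $t$ and $s$ act through the blocks $t_n$ and $s_n$ with $n\ge0$ only, whose entries are
nonnegative by Eq.~(\ref{sign}). The same is true of their square roots, since $t_n^{1/2}$ is a
nonnegative multiple of $t_n+\sqrt{\det t_n}$. The nonzero entries of $C$ become $1/2$ or
$1/\sqrt2$, and still connect neighboring values of $n$. In this basis every entry of $A$ is thus a
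power series in $\epsilon$ with nonnegative coefficients, and so is every term of
\begin{equation}
\Phi=\sum_{m\ge1}\frac1m\tr(tUsU)^m .
\label{trips}
\end{equation}
Only even powers occur, because a closed path in $n$ has an even number of steps.

It remains to establish convergence. The elements of $UtU$ are those of $\T_1$ between regular
waves about the outer axis. The inner body lies in the cylinder of radius $a+\epsilon$ about that
axis, and filling this cylinder with a homogeneous medium of large enough susceptibility increases
$\T_1$. Equation~(\ref{bounds}) therefore gives $UtU\le\hat t(a+\epsilon)$. The eigenvalues of
$A^\dagger A$ increase with $UtU$ and with $s$, so that
\begin{equation}
0\le\Phi\le-\sum_n\log\det\left[1-\hat t_n(a+\epsilon)\,\hat s_n(b)\right].
\label{enclose}
\end{equation}
The entries of $\hat t_n(a+\epsilon)\hat s_n(b)$ are smaller than one, since $\hat t$ increases
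strictly by Eq.~(\ref{touch}), and they decay geometrically with $|n|$. Summation of
Eq.~(\ref{enclose}) over $k$ and $l$ yields $|\F|\le|\hat\F^{\rm cc}(a+\epsilon,b)|$. Here
$\hat\F^{\rm cc}$ is the free energy of concentric perfect conductors
\cite{Mazzitelli2003,TeoConcentric}, which is finite for $a+\epsilon<b$. A convergent sum of
nonnegative terms can be rearranged freely, and we arrive at
\begin{equation}
\F(\epsilon)=\F(0)-\sum_{j\ge1}\gamma_j\,\epsilon^{2j},\quad\gamma_j>0,\quad\epsilon<b-a .
\label{main}
\end{equation}
The coefficients are strictly positive as soon as both susceptibilities are nonzero at some
$\kappa_l>0$ (on an interval of $\kappa$ if $T=0$). Indeed, for $n,k>0$ no component of the first
columns in Eq.~(\ref{PQ}) vanishes, so that $t_{11}s_{11}>0$. The term $m=1$ of Eq.~(\ref{trips})
then contains $t_{11}s_{11}I_0^2(q\epsilon)$, in which every even power is present.

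Equation~(\ref{main}) is our main result. To obtain its coefficients we write
$UsU=s+\sum_{p\ge1}\epsilon^pY_p$ and factor the concentric determinant out of Eq.~(\ref{free}).
With $\tilde t_n=(1-t_ns_n)^{-1}t_n$, the result is
\begin{align}
\gamma_j&=k_BTL\,{\sum_{l\ge0}}'\int\frac{dk}{2\pi}\,\Gamma_j,\nonumber\\
\Gamma_j&=\sum_{m=1}^{2j}\frac1m\sum_{p_1+\dots+p_m=2j}
\tr\left(\tilde t\,Y_{p_1}\cdots\tilde t\,Y_{p_m}\right),\nonumber\\
Y_p&=q^p\sum_{i=0}^p\frac{C^i\,s\,C^{p-i}}{i!\,(p-i)!},
\label{coefficients}
\end{align}
where all $p_i\ge1$. The matrix $Y_p$ changes $n$ by at most $p$. Each $\Gamma_j$ is therefore a
single sum over $n$ of a finite expression in $2\times2$ matrices, and no infinite determinant is
left.

For perfect conductors at $T=0$ the polarizations decouple, and Eq.~(\ref{A}) returns the formula
of Ref.~\cite{Dalvit2006}. Their energy diverges at contact \cite{Teo2011}, so the radius of
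convergence $b-a$ cannot be improved in general. For quasi-concentric cylinders of any material,
the leading coefficient follows from
\begin{align}
\Gamma_1=\frac{q^2}{4}\sum_n\tr\Big[&\tilde t_n(s_{n-1}+2s_n+s_{n+1})\nonumber\\
&+\tilde t_n(s_n+s_{n+1})\,\tilde t_{n+1}(s_n+s_{n+1})\Big].
\nonumber
\end{align}
Setting $t=\hat t(a)$ and $s=\hat s(b)$ reproduces the $O(\epsilon^2)$ energy of
Ref.~\cite{Dalvit2006}. We now see that this approximation gives a lower bound,
$f\ge2\gamma_1\epsilon$, at every eccentricity.

The error of any truncation can also be bounded. Choose $\epsilon<\epsilon_1<b-a$ and define
\begin{equation}
B_J=|\hat\F^{\rm cc}(a+\epsilon_1,b)|-|\F(0)|-\sum_{j\le J}\gamma_j\epsilon_1^{2j}.
\nonumber
\end{equation}
Equations~(\ref{enclose}) and (\ref{main}) imply $\sum_{j>J}\gamma_j\epsilon_1^{2j}\le B_J$, and
hence
\begin{equation}
0\le f-\sum_{j\le J}2j\gamma_j\epsilon^{2j-1}\le
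\frac{2B_J}{\epsilon}\max_{j>J}\,j\left(\frac{\epsilon}{\epsilon_1}\right)^{2j}.
\label{error}
\end{equation}
The force is thus enclosed between bounds that approach each other geometrically and require only
concentric data.

The sign rule (\ref{sign}) applies equally to two stratified cylinders outside each other, a case
suggested in Ref.~\cite{Dalvit2006}. Let their axes be a distance $d$ apart, and measure each angle
counterclockwise from the direction of the other axis. The addition theorem turns
$K_me^{im\theta}$ into $\sum_nK_{n+m}(qd)I_ne^{-in\theta}$. The reversal of $n$ and the minus sign
in the second column of $Q$ each change the sign of $\tau$, and the two changes cancel. Thus $U$ is
replaced by $K_{n+m}(qd)$ in Eq.~(\ref{A}), and $s$ by the $t$ matrix of the second cylinder. In
the basis (\ref{basis}) the entries of the new translation matrix are positive multiples of
\begin{equation}
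K_{n+m}\pm K_{n-m}=2\int_0^\infty\!d\zeta\,e^{-qd\cosh\zeta}
\begin{cases}\cosh n\zeta\cosh m\zeta,\\ \sinh n\zeta\sinh m\zeta.\end{cases}
\nonumber
\end{equation}
Consequently $-\F$ is the Laplace transform of a positive measure, and
$(-1)^p\partial_d^p\F\le0$ for every $p$, even when the radii and materials differ.

We next turn to two properties that do not require circular symmetry. Let $\chi_j$ be arbitrary
bounded nonnegative tensors, and displace one body by a vector $X$ with $D$ components. For
cylinders of arbitrary cross section $D=2$. For compact bodies $D=3$, with $q=\kappa$ and no
integral over $k$. From here on $\nabla$ and the subscripts $i,j$ denote derivatives with respect
to $X$, and repeated indices are summed. As observed in Ref.~\cite{Rahi2010}, the Green function
between separated bodies solves the homogeneous wave equation, so that $\nabla^2A=q^2A$. We
introduce
\begin{equation}
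H=\begin{pmatrix}0&A\\A^\dagger&0\end{pmatrix},\quad R=(1-H)^{-1},\quad\rho=R-1,
\nonumber
\end{equation}
in terms of which $\Phi=-\log\det(1-H)$. The spectrum of $H$ is symmetric about zero and contained
in $(-1,1)$. Therefore $\rho>-1/2$ and $\tr\rho=2\tr[AA^\dagger(1-AA^\dagger)^{-1}]\ge0$.

Consider first an increment $\delta\T_1\ge0$. To first order it changes $\Phi$ by
$\tr V(1-A^\dagger A)^{-1}V^\dagger$, where $V=(\delta\T_1)^{1/2}G\,\T_2^{1/2}$ also obeys
$\nabla^2V=q^2V$. If we let $V$ act on the second block, this change is $\tr VRV^\dagger$. Using
$R_i=RH_iR$ we obtain
\begin{align}
\nabla^2(VRV^\dagger)={}&2\,(V_i+VRH_i)\,R\,(V_i+VRH_i)^\dagger\nonumber\\
&+q^2\,VR(2-H)RV^\dagger\ \ge\ 0 .
\label{probe}
\end{align}
Integration along the segment joining two ordered $\T$ operators shows that $\nabla^2\Phi$
increases with $\T_1$, and by symmetry with $\T_2$. The destabilizing stiffness
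$\Sigma=-\nabla^2\F$ is thus a nondecreasing function of both susceptibilities, whatever the
shapes. For nested circular cylinders $\epsilon f=\int_0^\epsilon\Sigma(r)\,r\,dr$, and the force
inherits this property. The same calculation holds for the matrix form (\ref{A}), in which
Eq.~(\ref{bounds}) allows us to raise $t$ and $s$ to $\hat t(a)$ and $\hat s(b)$. It gives
\begin{equation}
2\gamma_1\epsilon\le f(\epsilon)\le\hat f(\epsilon),
\label{ideal}
\end{equation}
where $\hat f$ is the force between perfect conductors at the same $a$, $b$, and $T$. The upper
bound is the counterpart, for nested cylinders, of the one found for plane mirrors in
Ref.~\cite{Lambrecht1997}.

The second property concerns fourth derivatives. We fix a position $X_0$, evaluate $R$ and $\rho$
there, and put $Z=R^{1/2}[H(X)-H(X_0)]R^{1/2}$. Then
\begin{equation}
\Phi(X)=\Phi(X_0)+\sum_{m\ge1}\frac{\tr Z^m}{m},\quad\nabla^2Z=q^2(Z+\rho).
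\nonumber
\end{equation}
At $X_0$ we have $Z=0$, and we define $S_{ij}=(Z_iZ_j+Z_jZ_i)/2$ and $w=S_{ii}\ge0$. One Laplacian
gives $\nabla^2\Phi=\tr(w+q^2\rho)\ge0$, which is the theorem of Ref.~\cite{Rahi2010}. With two
Laplacians only the terms $m\le4$ survive, and they contribute
\begin{align}
m=1:&\quad q^4\tr\rho,\nonumber\\
m=2:&\quad\tr\left(q^4\rho^2+4q^2w+2Z_{ij}Z_{ij}\right),\nonumber\\
m=3:&\quad\tr\left(4q^2w\rho+8S_{ij}Z_{ij}\right),\nonumber\\
m=4:&\quad\tr\left(2w^2+4S_{ij}S_{ij}\right).\nonumber
\end{align}
For the last two lines we used that $\nabla^2\nabla^2$ maps a quartic form with coefficients
$c_{ijkl}$ to $8(c_{iijj}+c_{ijij}+c_{ijji})$. Completing the square with
$W_{ij}=Z_{ij}+2S_{ij}$ gives
\begin{align}
\nabla^2\nabla^2\Phi=\tr\big[&q^4(\rho+\rho^2)+4q^2w(1+\rho)+2w^2\nonumber\\
&+2W_{ij}W_{ij}-4S_{ij}S_{ij}\big].
\nonumber
\end{align}
The Schwarz inequality yields $\tr W_{ij}W_{ij}\ge\tr(q^2\rho+2w)^2/D$, since
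$W_{ii}=q^2\rho+2w$. Furthermore,
\begin{equation}
\tr S_{ij}S_{ij}=\tr w^2-\tfrac14\tr\left([Z_i,Z_j][Z_i,Z_j]^\dagger\right)\le\tr w^2 .
\nonumber
\end{equation}
With $\nu=1+2/D$ we conclude that
\begin{align}
\nabla^2\nabla^2\Phi\ge{}&q^4\tr(\rho+\nu\rho^2)+4q^2\tr[w(1+\nu\rho)]\nonumber\\
&+\left(\frac8D-2\right)\tr w^2 .
\nonumber
\end{align}
The first term is nonnegative because $\tr\rho\ge0$. The second is nonnegative for $D\ge2$, because
$\rho>-1/2$, and the third is nonnegative for $D\le4$. After summation over frequencies and wave
numbers we have, both for cylinders and for compact bodies,
\begin{equation}
\nabla^2\nabla^2\F\le0 .
\label{bilaplacian}
\end{equation}
Read in the sense of distributions, this inequality passes to the sum and to the limiting materials
without any exchange of derivatives and limits.

Equation~(\ref{bilaplacian}) says that the stiffness $\Sigma$ is subharmonic, and so has no strict
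local maximum. Let $\bar f(\epsilon)$ be the outward force averaged over all displacements of
length $\epsilon$ from a given position, small enough to avoid contact. By Gauss's theorem,
$D\bar f/\epsilon$ is the mean of $\Sigma$ over a disk or ball of radius $\epsilon$, which for a
subharmonic function does not decrease with the radius. Hence $\bar f/\epsilon$ is nondecreasing,
whereas Ref.~\cite{Rahi2010} gives this only for $\epsilon^{D-1}\bar f$. For nested spheres, and
for circular cylinders with helical anisotropy, the average can be omitted. We do not claim a
definite sign for higher powers of the Laplacian outside the class covered by Eq.~(\ref{main}).

These results bear on the experiments and devices for which the eccentric geometry was proposed.
Firstly, they restrict the Casimir background in searches for new forces without any use of optical
data. For circular cylinders in thermal equilibrium this background lies below $\hat f$, and
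$f/\epsilon$ is an increasing and convex function of $\epsilon^2$. A signal that violates one of
these conditions cannot be reproduced by any choice of coatings, oxide layers, or dispersion model
within our class. Secondly, they settle the nature of the instability when the inner cylinder is
held at the center by a linear spring. Since $f/\epsilon$ increases strictly, there is at most one
nonzero eccentricity at which the forces balance, and there the total energy has a radial maximum.
When the spring constant falls below $2\gamma_1$ the cylinder therefore goes all the way to
contact, with no intermediate stable state. Thirdly, a stack of sheets with different axial and
azimuthal conductivities belongs to the class treated here. To the extent that a rigid continuum
description applies, Eqs.~(\ref{main})--(\ref{error}) thus cover the lateral instability of
multiwall nanotubes, including the finite conductivity and temperature that were left open in
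Ref.~\cite{Dalvit2006}.

\end{document}
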